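\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}

\def\AIC{\textsc{aic}}
\def\BC{\textsc{bc}}
\def\T{{\mathrm{\scriptscriptstyle T}}}
\def\pr{\mathrm{pr}}
\def\eps{\varepsilon}
\newcommand{\norm}[1]{\lVert #1\rVert}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{assumption}{Assumption}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\title{\Large Consistency and efficiency of the bridge criterion: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the theorem of Ding, Tarokh and Yang that the two-step bridge criterion is consistent for autoregressions of finite order and asymptotically efficient for those of infinite order.
Both cases follow from one uniform approximation of the residual sum of squares, which we derive from the second and fourth moments of a Gaussian quadratic form.
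The efficiency of the Akaike information criterion is proved along the way.
In the infinite order case, an inequality between harmonic numbers shows that the two criteria select the same order with probability tending to one.
The consistency and efficiency of the one-step bridge criterion follow as well.
\end{abstract}

\section{Introduction}

When an autoregression is fitted to a time series, the best rule for choosing its order depends on whether the true order is finite.
The two standard rules are the Akaike information criterion, AIC \citep{akaike74}, and the Bayesian information criterion, BIC \citep{schwarz78}.
For a finite order, \citet{shibata76} showed that AIC overfits with positive limiting probability, and \citet{hq79} showed that a penalty of size $\log\log N$ per parameter can give strong consistency.
For an infinite order, \citet{shibata80} proved that AIC is asymptotically efficient for prediction, a property that BIC lacks in general.
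His theory was extended to same-realization prediction by \citet{ingwei05}, and to general weakly dependent processes by \citet{jk24}.

Several procedures aim to be right in both situations.
\citet{yang05} showed that consistency is incompatible with minimax-rate optimality in regression, but this leaves room for pointwise efficiency.
\citet{ing07} attained the latter by switching between AIC and a BIC-like rule, within a theory that covers both finite and infinite orders.
\citet{dty}, hereafter DTY, introduced the bridge criterion (BC), whose penalty is proportional to a harmonic number.
Their main result, Theorem~3, states that BC, applied to the orders not exceeding the one chosen by AIC, is consistent in the first situation and efficient in the second.
Their analysis takes as inputs several technical lemmas of \citet{shibata80}, his uniform approximation of the prediction loss, and his theorem on the efficiency of AIC.

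In this paper, we prove the theorem of DTY without any of these inputs. Three observations keep the proof short.
First, we measure all errors against the rescaled prediction cost \emph{plus the penalty constant of BC}.
A single approximation then holds whether the order is finite or infinite, and the finite order case needs no separate analysis of large candidate orders.
Second, the main random term is the squared length of a normalized score vector.
Shibata expands its fourth central moment.
Since the term is monotone in the order, its variance is enough, and averaging over a Gaussian direction reduces the variance to a one-dimensional formula.
Third, the comparison of BC with AIC is deterministic, and gives equality of the selected orders.

Other parts of the argument are borrowed.
The least squares decomposition, the summation of fourth moments over the orders, and the exponentiated form of AIC come from \citet{shibata80}.
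The bound on the sample covariance matrix goes back to \citet{berk74}, and interpolation between squares is the classical device for the strong law of large numbers.
The almost sure statement is obtained as in \citet{hq79}, with an exponential martingale bound of the kind used by \citet{robbins70}.
The idea that BC should end near the AIC order is in Remark~7 of DTY.

Section~\ref{sec:back} sets up the problem, and Section~\ref{sec:bc} defines the criterion and compares it with AIC.
Section~\ref{sec:perf} states the approximation and the theorem, and Section~\ref{sec:disc} comments on their scope.
All proofs are in the Supplementary Material at the end of the paper.

\section{Background}\label{sec:back}

\subsection{Notation}

Limits are taken as $N\to\infty$.
For a vector, $|\cdot|$ is the Euclidean norm and $\norm{\cdot}_1$ is the sum of the absolute entries.
For a matrix, $\norm{\cdot}$ and $\norm{\cdot}_F$ are the operator and Frobenius norms.
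Vectors of different lengths are padded with zeros.
We write $H_L=1+1/2+\cdots+1/L$.
The letter $c$ denotes positive constants that depend on neither $N$ nor $L$, and may change from line to line.

\subsection{Problem formulation}

We observe $x_1,\ldots,x_{K+N}$ from a stationary process, where $K=K_N$ is the largest candidate order, called $L_{\max}^{(N)}$ by DTY.
The four assumptions below are theirs.

\begin{assumption}\label{A1}
The process satisfies $x_n+\sum_{j\ge1}\psi_{\infty,j}x_{n-j}=\eps_n$ for $n\in\mathbb Z$, with independent $\mathcal N(0,\sigma^2)$ innovations $\eps_n$.
The filter $\Psi_\infty=(\psi_{\infty,j})_{j\ge1}$ is absolutely summable, and $\Psi(z)=1+\sum_{j\ge1}\psi_{\infty,j}z^{-j}\ne0$ for $|z|\ge1$.
\end{assumption}

\begin{assumption}\label{A2}
$K\to\infty$ and $K^2/N\to0$.
\end{assumption}

Rescaling the data changes neither the selected orders nor the ratios considered below, so we take $\sigma=1$.
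By Wiener's lemma, $x_n$ is an absolutely summable linear combination of $\eps_n,\eps_{n-1},\ldots$; in particular, the process is Gaussian and ergodic.
Let $\Gamma=[E(x_ix_j)]_{i,j\ge1}$, let $\Gamma_L$ be its leading $L\times L$ block, and put $\norm{y}_\Gamma^2=y^\T\Gamma y$.
The spectral density is continuous and positive, so
\begin{equation}\label{spec}
c^{-1}|y|^2\le\norm{y}_\Gamma^2\le c|y|^2 .
\end{equation}

Let $x$, $\eps$ and $x^{(j)}$ be the vectors in $\mathbb R^N$ with entries $x_n$, $\eps_n$ and $x_{n-j}$ for $K<n\le K+N$, and let $X_L=[x^{(1)},\ldots,x^{(L)}]$.
The least squares fit of order $L$ is given by
\[
\hat\Gamma_L=X_L^\T X_L/N,\qquad
\hat\Psi_L=-\hat\Gamma_L^{-1}X_L^\T x/N,\qquad
\hat e_L=|x+X_L\hat\Psi_L|^2/N .
\]
Note that $\hat e_L$ is nonincreasing in $L$.
The best linear predictor $\Psi_L$ of order $L$ is the $\Gamma$-orthogonal projection of $\Psi_\infty$ onto the vectors supported on the first $L$ coordinates.
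Define
\[
b_L=\norm{\Psi_L-\Psi_\infty}_\Gamma^2,\qquad D_L=L+Nb_L,\qquad D^*=\min_{1\le L\le K}D_L .
\]
Thus $D_L/N$ is the cost function $C_N(L)$ of DTY, and the error variance of the best predictor is $1+b_L$.
The sequence $b_L$ decreases to zero, and $b_L=0$ exactly when $\psi_{\infty,j}=0$ for all $j>L$.
A selected order $\tilde L$ is \emph{asymptotically efficient} if
$N\norm{\hat\Psi_{\tilde L}-\Psi_\infty}_\Gamma^2/D^*\to1$ in probability.

In the \emph{well-specified} case, $\Psi_\infty$ has a last nonzero entry, whose index $L_0\ge1$ is the true order.
The \emph{mis-specified} case is described by the next two assumptions.
In the second, $L^*$ minimizes $D_L$ over all $L\ge1$; it is called $L_0^{(N)}$ by DTY.

\begin{assumption}\label{A3}
Infinitely many $\psi_{\infty,j}$ are nonzero.
\end{assumption}

\begin{assumption}\label{A4}
$L^*\le K$, and every sequence of orders $L_N$ with $D_{L_N}/D_{L^*}\to1$ satisfies $L_N/L^*\to1$.
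\end{assumption}

\section{Bridge criterion}\label{sec:bc}

For a positive deterministic sequence $M=M_N$, put
\[
\AIC(L)=\log\hat e_L+\frac{2L}{N},\qquad
\BC(L)=\log\hat e_L+\frac{2M}{N}H_L .
\]
The two-step bridge criterion proceeds as follows, with ties resolved in favor of the smaller order.
\begin{enumerate}
\item Let $A$ minimize $\AIC(L)$ over $1\le L\le K$.
\item Select the order $B$ that minimizes $\BC(L)$ over $1\le L\le A$.
\end{enumerate}
The one-step bridge criterion takes $M=K$ and minimizes $\BC(L)$ over $1\le L\le K$.
The following relations hold for every data set.

\begin{proposition}\label{prop:det}
If $MH_A<A$, then $B=A$. If $M=K$, then the one-step and two-step criteria select the same order.
\end{proposition}

\section{Performance of the bridge criterion}\label{sec:perf}

\subsection{A uniform approximation}

Put $w_L=D_L+M$. For random arrays $r_L$ and $r'_L$, which also depend on $N$, we write
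\[
r_L\simeq r'_L\qquad\text{if}\qquad\max_{1\le L\le K}\frac{|r_L-r'_L|}{w_L}\to0\quad\text{in probability}.
\]
Such a relation may be evaluated at a random order.

\begin{proposition}\label{prop:approx}
Suppose that Assumptions~\ref{A1} and~\ref{A2} hold and that $M\to\infty$. Then
\begin{align}
N\norm{\hat\Psi_L-\Psi_\infty}_\Gamma^2&\simeq D_L,\label{loss}\\
N\hat e_L&\simeq|\eps|^2+Nb_L-L,\label{rss}\\
N\exp\{\AIC(L)\}&\simeq|\eps|^2+D_L.\label{aic}
\end{align}
Consequently,
\begin{equation}\label{oracle}
\frac{D_A+M}{D^*+M}\to1\quad\text{in probability}.
\end{equation}
\end{proposition}

\begin{remark}
Relation (\ref{oracle}) covers both cases.
If the order is finite, then $D^*$ is bounded and the relation says that $D_A=o_p(M)$, so the BC penalty outweighs any overfitting by AIC.
If $M\le D^*$, it says that $D_A/D^*\to1$, which is the efficiency of AIC.
\end{remark}

\subsection{Consistency and asymptotic efficiency}

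\begin{theorem}[DTY, Theorem 3]\label{thm:main}
Suppose that Assumptions~\ref{A1} and~\ref{A2} hold and that $M\to\infty$.
\begin{enumerate}
\item If the order $L_0$ is finite and $M=o(N)$, then $\pr(B=L_0)\to1$.
\item If Assumptions~\ref{A3} and~\ref{A4} hold, and $M\le qL^*/\log L^*$ for a constant $0<q<1$ and all large $N$, then $\pr(B=A)\to1$ and $B$ is asymptotically efficient.
\item In the setting of part~1, suppose also that $M/\log\log N\to\infty$.
If the order is selected from a fixed finite set containing $L_0$, then it converges to $L_0$ almost surely.
\end{enumerate}
\end{theorem}

In part~3, the restriction to the finite set may apply to both steps or only to the second, and the first step may be omitted.

\begin{remark}
DTY assume $M/\log\log N\to\infty$ throughout.
Their statement leaves the upper bound on $M$ in the well-specified case implicit; the accompanying text takes $M$ smaller than $K$.
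Some bound is needed, and $M=o(N)$ is the weakest possible.
Indeed, suppose that $M\ge\delta N$ along a subsequence, and take a process of order two with $\log(1+b_1)<\delta$.
Then $\BC(2)-\BC(1)=M/N-\log(1+b_1)+o_p(1)$ is positive with probability tending to one along that subsequence.
\end{remark}

\subsection{The one-step criterion}

The next result is not needed for Theorem~\ref{thm:main}. It dispenses with Assumption~\ref{A4} when the penalty is light.

\begin{proposition}\label{prop:light}
Suppose that Assumptions~\ref{A1} and~\ref{A2} hold, that $M\to\infty$, and that $M\log K=o(D^*)$. Then $B$ is asymptotically efficient.
\end{proposition}

\begin{remark}
Taking $M=K$ and using Proposition~\ref{prop:det}, we recover the results of DTY on the one-step criterion.
Their Theorem~2 follows from parts~1 and~3 of Theorem~\ref{thm:main}.
The hypotheses of their Proposition~1 give, for some positive $\beta$ and $\delta$, either $b_K\ge cK^{-\beta}$ with $K=O(N^{1/(1+\beta)-\delta})$, or $b_K\ge c\exp(-\beta K)$ with $\beta K\le(1-\delta)\log N$.
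In both cases $K\log K=o(Nb_K)$. Since $Nb_K\le D^*$, Proposition~\ref{prop:light} applies.
\end{remark}

\section{Discussion}\label{sec:disc}

The constants in the proof of Proposition~\ref{prop:approx} depend on the process only through an upper bound on $\norm{\Psi_\infty}_1$ and a lower bound on $\min_{|z|=1}|\Psi(z)|$.
Part~2 of Theorem~\ref{thm:main} therefore also holds for filters that vary with $N$, as considered in Remark~3 of DTY, provided that these bounds are uniform and Assumption~\ref{A3} is replaced by $L^*\to\infty$.
The brevity of the proof owes much to the Gaussian innovations in Assumption~\ref{A1}.
It would be interesting to know whether a similarly short argument exists under the weak dependence conditions of \citet{jk24}.

\appendix
\section*{Supplementary Material}

\section{Proof of Proposition~\ref{prop:det}}

For every $L$,
\[
\BC(L)-\BC(A)=\{\AIC(L)-\AIC(A)\}+\frac2N\{(A-L)-M(H_A-H_L)\},
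\]
and the first term is nonnegative for $L\le K$.
If $L<A$, the average of the last $A-L$ terms of $1,1/2,\ldots,1/A$ is at most the average of all of them.
Hence $H_A-H_L\le(A-L)H_A/A$, and the second term is positive when $MH_A<A$.
If $M=K$ and $A<L\le K$, then $M(H_L-H_A)\ge L-A$, so $\BC(L)\ge\BC(A)$. \qed

\section{Proof of Proposition~\ref{prop:approx}}

For a centered random vector $u$, let $\nu(u)=\sup_{|y|=1}\{E(y^\T u)^2\}^{1/2}$.
This is a seminorm, $\nu(\eps)=1$, and $\nu(x^{(j)})\le c$ by (\ref{spec}). Hence
\begin{equation}\label{nu}
\nu\Bigl(\sum_jh_jx^{(j)}\Bigr)\le c\norm{h}_1 .
\end{equation}
We use the following standard computation.

\begin{lemma}\label{lem:gauss}
Let $u,v\in\mathbb R^N$ be centered and jointly Gaussian. Put $R=u^\T v-E(u^\T v)$ and $\tau=ER^2$. Then
\[
\tau\le2\nu(u)^2E|v|^2,\qquad ER^4\le15\tau^2,\qquad ER^4\le3\tau^2+24\nu(u)^2\nu(v)^2\tau .
\]
\end{lemma}

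\begin{proof}
Write $u=Ug$ and $v=Vg$, where $g$ is a standard normal vector. Then $\norm U=\nu(u)$, $\norm V=\nu(v)$ and $\norm V_F^2=E|v|^2$.
The eigenvalues $\lambda_i$ of $(U^\T V+V^\T U)/2$ therefore satisfy $\sum\lambda_i^2\le\nu(u)^2E|v|^2$ and $|\lambda_i|\le\nu(u)\nu(v)$.
By diagonalization, $R$ is distributed as $\sum\lambda_i(g_i^2-1)$.
Since $E(g_i^2-1)^2=2$ and $E(g_i^2-1)^4=60$, we get $\tau=2\sum\lambda_i^2$ and
\[
ER^4=3\tau^2+48\sum\lambda_i^4\le3\tau^2+24\tau\max_i\lambda_i^2 .
\]
Now bound $\lambda_i^2$ either by $\tau/2$ or by $\nu(u)^2\nu(v)^2$.
\end{proof}

Let $d_L=\sum_j(\Psi_L-\Psi_\infty)_j\,x^{(j)}$, so that $x+X_L\Psi_L=\eps+d_L$.
We have $E|d_L|^2=Nb_L$ and $E(\eps^\T d_L)=0$, and $E(X_L^\T d_L)=0$ because $\Psi_L$ is a projection. Define
\begin{align*}
G_L&=\Gamma_L^{-1/2}\hat\Gamma_L\Gamma_L^{-1/2},&
R_L&=(2\eps+d_L)^\T d_L-Nb_L,\\
\xi_L&=(N\Gamma_L)^{-1/2}X_L^\T\eps,&
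\eta_L&=(N\Gamma_L)^{-1/2}X_L^\T d_L,
\end{align*}
and $\zeta_L=\xi_L+\eta_L$.
The normal equations read $(N\Gamma_L)^{1/2}(\hat\Psi_L-\Psi_L)=-G_L^{-1}\zeta_L$.
Pythagoras' theorem, in the $\Gamma$-norm and in $\mathbb R^N$ respectively, gives
\begin{align}
N\norm{\hat\Psi_L-\Psi_\infty}_\Gamma^2&=Nb_L+\zeta_L^\T G_L^{-2}\zeta_L,\label{id1}\\
N\hat e_L&=|\eps|^2+Nb_L+R_L-\zeta_L^\T G_L^{-1}\zeta_L.\label{id2}
\end{align}
We estimate the four ingredients in turn. By Markov's inequality, $r_L\simeq0$ whenever $\sum_{L\le K}E|r_L/w_L|^p\to0$ for some $p>0$.

\medskip\noindent
\textit{Step 1: $\max_{L\le K}\norm{G_L-I}\to0$ in probability.}
By Lemma~\ref{lem:gauss}, each entry of $\hat\Gamma_K$ has variance at most $c/N$.
Thus $E\norm{\hat\Gamma_K-\Gamma_K}_F^2\le cK^2/N\to0$.
By (\ref{spec}), $\norm{G_L-I}\le c\norm{\hat\Gamma_K-\Gamma_K}_F$ for every $L\le K$.

\medskip\noindent
\textit{Step 2: $|\eta_L|^2\simeq0$.}
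Each entry of $X_L^\T d_L$ has mean zero and, by Lemma~\ref{lem:gauss}, variance at most $cNb_L\le cw_L$.
Thus $\sum_{L\le K}E|\eta_L|^2/w_L\le cK^2/N\to0$.

\medskip\noindent
\textit{Step 3: $R_L\simeq0$.}
Apply the Cauchy--Schwarz inequality to the first $L$ coordinates and use (\ref{spec}) to get $\norm{\Psi_L-\Psi_\infty}_1\le c(Lb_L)^{1/2}+\norm{\Psi_\infty}_1$.
By (\ref{nu}), $\nu(2\eps+d_L)^2\le c(1+Lb_L)$.
Since $w_L$ is at least as large as both $Nb_L$ and $L+M$, Lemma~\ref{lem:gauss} gives
\[
\frac{ER_L^2}{w_L^2}\le\frac{c(1+Lb_L)Nb_L}{w_L^2}\le c\Bigl(\frac1{L+M}+\frac KN\Bigr),
\]
and then $\sum_{L\le K}E(R_L/w_L)^4\le c(1/M+K^3/N^2)\to0$.

\medskip\noindent
\textit{Step 4: $Q_L:=|\xi_L|^2\simeq L$.}
The process is two-sided, so $\xi_L$ is defined for every $L$; in this step we allow $L\le4K$.
Fix $\theta\in\mathbb R^L$ and write $\theta^\T\xi_L=\eps^\T v$, where $v=X_L(N\Gamma_L)^{-1/2}\theta$.
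This is a sum of martingale differences, so it has mean zero and variance $E|v|^2=|\theta|^2$. In particular, $EQ_L=L$.
By (\ref{spec}) and (\ref{nu}), $\nu(v)^2\le cL|\theta|^2/N$, so the last bound of Lemma~\ref{lem:gauss} gives
\[
E(\theta^\T\xi_L)^4\le(3+cL/N)|\theta|^4 .
\]
Integrate over $\theta\sim\mathcal N(0,I_L)$.
The left side becomes $3EQ_L^2$, and $|\theta|^4$ becomes $L^2+2L$. Therefore
\[
E(Q_L-L)^2\le2L+cL^3/N\le cL .
\]
It follows that $\delta_N=\max_{1\le j^2\le4K}|Q_{j^2}-j^2|/(j^2+M)$ satisfies
\[
E\delta_N^2\le c\sum_{j\ge1}\frac1{j^2+M}\le cM^{-1/2}\to0 .
\]
Moreover, $Q_L=\max_{y\in\mathbb R^L}\{2N^{-1/2}y^\T X_L^\T\eps-y^\T\Gamma_Ly\}$ is nondecreasing in $L$.
Each $L\le K$ lies between consecutive squares that are at most $4L$ and differ by at most $3L^{1/2}$. Hence
\[
|Q_L-L|\le\delta_N(4L+M)+3L^{1/2}\le(4\delta_N+2M^{-1/2})(L+M),
\]
which proves the claim.

\medskip\noindent
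\textit{Conclusion.}
Since $L\le w_L$, Steps~2 and~4 and the Cauchy--Schwarz inequality give $|\zeta_L|^2\simeq L$.
By Step~1, also $\zeta_L^\T G_L^{-1}\zeta_L\simeq L$ and $\zeta_L^\T G_L^{-2}\zeta_L\simeq L$.
With Step~3, identities (\ref{id1}) and (\ref{id2}) now yield (\ref{loss}) and (\ref{rss}).

By (\ref{rss}), $\hat e_L=|\eps|^2/N+O_p(w_L/N)$ uniformly in $L\le K$.
Since $|\eps|^2/N\to1$ in probability and $K/N\to0$, this gives $L\hat e_L\simeq L$.
Also $N\{\exp(2L/N)-1\}=2L\{1+o(1)\}$ uniformly in $L\le K$. Therefore
\[
N\exp\{\AIC(L)\}=N\hat e_L\exp(2L/N)\simeq N\hat e_L+2L\simeq|\eps|^2+D_L,
\]
which is (\ref{aic}).
Finally, compare $A$ with an order that attains $D^*$.
Since $A$ minimizes AIC, (\ref{aic}) gives $\{1-o_p(1)\}(D_A+M)\le\{1+o_p(1)\}(D^*+M)$.
As $D_A\ge D^*$, we obtain (\ref{oracle}). \qed

\section{Proof of Theorem~\ref{thm:main}}

\textit{Part 1.}
Here $D^*\le D_{L_0}=L_0$ for large $N$, so (\ref{oracle}) gives $A+Nb_A=o_p(M)$.
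Since $M=o(N)$ and $b_L>0$ for $L<L_0$, it follows that $\pr(A\ge L_0)\to1$.
By (\ref{rss}), both $N\hat e_A$ and $N\hat e_{L_0}$ equal $|\eps|^2+o_p(M)$, and $\hat e_L\to1+b_L$ in probability for each fixed $L$. Hence
\begin{align}
\BC(L)-\BC(L_0)&=\log(1+b_L)+o_p(1)\qquad(L<L_0),\label{under}\\
N\{\BC(L)-\BC(L_0)\}&\ge\frac{2M}{L_0+1}-N\log\frac{\hat e_{L_0}}{\hat e_A}
=\frac{2M}{L_0+1}-o_p(M)\qquad(L_0<L\le A).\label{over}
\end{align}
There are finitely many $L$ in (\ref{under}), and the lower bound in (\ref{over}) does not depend on $L$.
With probability tending to one, all these differences are positive, and so $B=L_0$.

\medskip\noindent
\textit{Part 2.}
For each fixed $L$ we have $b_{L^*}\le D_L/N\to b_L$, so $b_{L^*}\to0$.
Every $b_L$ is positive by Assumption~\ref{A3}, and therefore $L^*\to\infty$.
For large $N$ we then have $M\le L^*\le D_{L^*}=D^*$.
By (\ref{oracle}), $D_A/D^*\to1$ in probability, and by (\ref{loss}), $A$ is asymptotically efficient.

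Assumption~\ref{A4} implies that for each $\delta>0$ there is a $\kappa>0$ such that, for large $N$, every $L$ with $|L/L^*-1|>\delta$ has $D_L\ge(1+\kappa)D^*$.
Otherwise a subsequence of violating orders, completed by $L^*$ at the remaining $N$, would contradict that assumption.
Thus $A/L^*\to1$ in probability, and
\[
\frac{MH_A}{A}\le q\,\frac{L^*}{A}\,\frac{1+\log A}{\log L^*}\to q<1\quad\text{in probability}.
\]
By Proposition~\ref{prop:det}, $\pr(B=A)\to1$. Hence $B$ is asymptotically efficient.

\medskip\noindent
\textit{Part 3.}
Let $k$ be the largest order in the finite set. All limits and bounds in this part hold almost surely.
A sum over $K<n\le K+N$ is the difference of two partial sums, each having at most $2N$ terms when $N$ is large.
The ergodic theorem therefore gives $|\eps|^2/N\to1$, $\hat\Gamma_L\to\Gamma_L$ and $\hat e_L\to1+b_L$ for $L\le k$.
So (\ref{under}) holds with an error $o(1)$, for AIC as well as for BC.
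Eventually neither criterion selects an order below $L_0$, and in particular the first step retains $L_0$ as a candidate.

Fix $j\le k$, and put $S_n=\sum_{i=1}^n\eps_ix_{i-j}$ and $V_n=\sum_{i=1}^nx_{i-j}^2=O(n)$.
For real $t$, the sequence $\exp(tS_n-t^2V_n/2)$ is a nonnegative martingale with mean one.
By the maximal inequality, it ever exceeds $m^2$ with probability at most $m^{-2}$.
Take $t=\pm t_m$, where $t_m=(2^{-m}\log m)^{1/2}$.
By the Borel--Cantelli lemma, for all large $m$,
\[
\max_{n\le2^m}|S_n|\le\frac{t_mV_{2^m}}2+\frac{2\log m}{t_m}=O\{(2^m\log m)^{1/2}\}.
\]
It follows that $|\xi_L|^2=O(\log\log N)$ for $L\le k$.
For $L_0\le L\le k$ we have $d_L=0$, so (\ref{id2}) gives $N\hat e_L=|\eps|^2-O(\log\log N)$.
Thus $N\log(\hat e_{L_0}/\hat e_k)=o(M)$, and (\ref{over}) holds with $k$ in place of $A$ and with an error $o(M)$.
The selected order is therefore eventually $L_0$.
The same argument applies if $K$ is held fixed at $k$. \qed

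\section{Proof of Proposition~\ref{prop:light}}

Since $B\le A$ and $\BC(B)\le\BC(A)$, we have $\AIC(B)\le\AIC(A)+2MH_K/N$.
Here $MH_K=o(D^*)$, $D^*\le D_1=O(N)$, and $\exp\{\AIC(A)\}\le\exp\{\AIC(1)\}=O_p(1)$. Hence
\[
N\exp\{\AIC(B)\}\le N\exp\{\AIC(A)\}+o_p(D^*).
\]
Since $M=o(D^*)$, relations (\ref{aic}) and (\ref{oracle}) give $D_B/D^*\to1$ in probability. Now apply (\ref{loss}). \qed

\end{document}
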